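\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\hoare}[3]{\{#1\}\,#2\,\{#3\}}
\newcommand{\ang}{\sqcup}
\newcommand{\dem}{\sqcap}
\newcommand{\id}{\mathsf{id}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\wh}[2]{\mathsf{w}\,#1\,#2}
\newcommand{\Dem}{\mathit{Dem}}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\rn}[1]{\textup{(\textsf{#1})}}

\title{A Short Proof of Completeness for the Hoare Logic\\
of Angelic and Demonic Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

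\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mamouras's theorem on the propositional Hoare logic of
while programs with angelic and demonic choice. The theorem provides sound and
complete calculi for partial correctness and for the synthesis of strategies, and
it shows that the strong Hoare theory is $\EXPTIME$-complete. Our proof rests on a
table with one equivalence for each program construct. Read in one direction the
table gives soundness, and read in the other it gives the completeness of all the
calculi in a single induction. The complexity bounds are obtained without an
operational model. The same table also shows that the denotational semantics
agrees with the semantics by safety games.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A program with two kinds of nondeterministic choice describes a game. The
\emph{angel} resolves the choices $f \ang g$, which stand for decisions left to an
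implementer, and the \emph{demon} resolves the choices $f \dem g$, which stand for
the environment. The assertion $\hoare p f q$ claims that, from any state
satisfying $p$, the angel can prevent $f$ from halting in a state that violates
$q$. When the atomic tests and actions are uninterpreted, one asks whether such an
assertion follows from Boolean hypotheses $\Phi$ about the tests and Hoare
hypotheses $\Psi$ about the actions. If it does, one would also like a program that
makes the angel's decisions.

Mamouras \cite{Mam16} answered both questions. He axiomatized the \emph{weak}
theory, in which atomic actions may be games themselves, and the \emph{strong}
theory, in which they involve only the demon. He turned the second axiomatization
into a complete calculus for synthesis, and he proved that the strong theory is
$\EXPTIME$-complete. In his development loops are analyzed through sequences of
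approximants. The upper bound passes through an operational model and a full
abstraction theorem, which in turn uses memoryless determinacy and the preservation
of a chain property.

\paragraph{Our Contribution}
We prove these results, collected in Theorem~\ref{thm:main}, for the same calculi
and the same classes of interpretations. The simplifications are as follows.
\begin{itemize}
\item[$-$]
Soundness and completeness both come from Lemma~\ref{lemma:inv}, which treats an
angelic choice as a conditional with an unknown guard, just as a loop has an unknown
invariant. No case of either proof involves approximants.
\item[$-$]
One induction builds an annotated derivation, and all three completeness theorems
follow from it. No transformation of proofs is needed for synthesis.
\item[$-$]
The upper bound is obtained by evaluating the semantics directly. It does not depend
on games, determinacy or full abstraction.
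\item[$-$]
The lower bound uses two actions, one scheme of Hoare hypotheses and a one-line
program.
\end{itemize}
The ingredients are classical, and \S\ref{sec:related} gives their sources. The only
results we use without proof are the Knaster--Tarski theorem and
$\EXPTIME = \mathsf{APSPACE}$.

\paragraph{Outline of paper}
We fix the semantics in \S\ref{sec:prelim}. In \S\ref{sec:hoare} we state the main
theorem and prove soundness. Completeness is proved in \S\ref{sec:complete} and the
complexity bounds in \S\ref{sec:complexity}. Full abstraction, which the main
theorem no longer needs, is recovered in \S\ref{sec:games}. We discuss earlier work
in \S\ref{sec:related} and conclude in \S\ref{sec:conclusion}.

\section{Preliminaries: While Game Schemes}
\label{sec:prelim}

By the Knaster--Tarski theorem \cite{Tar55}, a monotone map $F$ on a powerset
$\wp S$ has a greatest fixpoint, which is the union of all $Z$ with
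$Z \subseteq F(Z)$.

\begin{definition}[Syntax \& Semantics]
\label{def:sem}
\emph{Tests} $p,q,r$ are Boolean combinations of atomic tests. \emph{Programs} are
built from atomic actions $a$ by the grammar
\[
  f,g ::= a \mid \id \mid \bot \mid f;g \mid p[f,g] \mid \wh p f
          \mid f \dem g \mid f \ang g,
\]
where $p[f,g]$ is the conditional and $\wh p f$ is the while loop. An
\emph{interpretation} consists of a set $S$ of states, a subset of $S$ for each
atomic test, and a monotone map $\sem a : \wp S \to \wp S$ with $\sem a S = S$ for
each action. Every test $p$ then denotes a set $\sem p \subseteq S$. With
$P = \sem p$, we put
\begin{align*}
\sem{\id}Y &= Y, &
\sem{f \dem g}Y &= \sem f Y \cap \sem g Y, \\
\sem{\bot}Y &= S, &
\sem{f \ang g}Y &= \sem f Y \cup \sem g Y, \\
\sem{f;g}Y &= \sem f(\sem g Y), &
\sem{p[f,g]}Y &= (P \cap \sem f Y) \cup (\sem g Y \setminus P),
\end{align*}
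and we let $\sem{\wh p f}Y$ be the greatest fixpoint of
\[
  F(Z) = (P \cap \sem f Z) \cup (Y \setminus P).
\]
By induction, every $\sem f$ is monotone and maps $S$ to $S$. We think of $\sem f Y$
as the set of states from which the angel can guarantee $Y$.
\end{definition}

\begin{note}[Agreement With Game Functions]
In \cite[\S4]{Mam16} a program denotes an upward closed relation
$I(f) \subseteq S \times \wp S$ that contains all pairs $(u,S)$. The translation is
$(u,Y) \in I(f) \iff u \in \sem f Y$, and it turns the loop-free clauses given there
into ours. A loop is defined there as the intersection of a transfinite sequence of
approximants. At the argument $Y$ these are $F(S), F(F(S)), \ldots$, with
intersections at limits. This sequence decreases, contains every fixpoint of $F$,
and eventually stops at a fixpoint, so its intersection is the greatest one. We also
allow $S = \emptyset$. Such an interpretation satisfies every formula and does not
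affect validity.
\end{note}

\begin{definition}[Non-Angelic Interpretations]
A \emph{nondeterministic interpretation} $R$ assigns to each action a function
$R(a) : S \to \wp S$, and interprets tests as before. For a $\ang$-free program $t$,
the set $R(t)(u)$ consists of the final states of the terminating runs of $t$ from
$u$. The \emph{lifting} of $R$ is the interpretation with
$\sem a Y = \{ u \mid R(a)(u) \subseteq Y \}$. The class of all liftings is called
$\Dem$.
\end{definition}

In the lifting of $R$, every $\ang$-free program $t$ satisfies
\begin{equation}
\label{eq:wlp}
  \sem t Y = \{ u \mid R(t)(u) \subseteq Y \}.
\end{equation}
This is an induction on $t$ in which only loops need comment. The right-hand side is
a fixpoint of $F$, because a run of a loop either exits at once or runs the body and
starts again. It is the greatest one: if $Z \subseteq F(Z)$, then a run from $Z$ is
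in $Z$ whenever the guard is evaluated, and so it can only exit in $Y$.

\begin{definition}[Hoare Theories]
For $X,Y \subseteq S$, the notation $\hoare X f Y$ means $X \subseteq \sem f Y$. An
interpretation \emph{satisfies} $\hoare p f q$ if $\hoare{\sem p}{f}{\sem q}$, and it
satisfies a test $p$ if $\sem p = S$. Throughout, $\Phi$ is a finite set of tests and
$\Psi$ is a finite set of assertions $\hoare p a q$ about atomic actions. We write
$\Phi,\Psi \models \hoare p f q$ if every interpretation satisfying $\Phi$ and $\Psi$
satisfies $\hoare p f q$, and we write $\models_\Dem$ when only interpretations in
$\Dem$ are considered. These two relations are the \emph{weak} and the \emph{strong
Hoare theory}.
\end{definition}

\section{The Hoare Calculi and Their Soundness}
\label{sec:hoare}

Figure~\ref{fig:rules} shows the \emph{synthesis calculus} of \cite{Mam16}. In a
judgment $t : \hoare p f q$, the annotation $t$ is a $\ang$-free program. The
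\emph{strong calculus} is obtained by erasing the annotations, dropping
\rn{join$'$} and \rn{join$''$}, and allowing any program in place of $a$ in
\rn{join$_0$} and \rn{meet$_0$}. The \emph{weak calculus} is the strong calculus
without \rn{meet}.

\begin{figure}[t]
\small
\begin{gather*}
\frac{\hoare p a q \in \Psi}{a : \hoare p a q}\ \rn{hyp}
\qquad
\id : \hoare p \id p\ \ \rn{skip}
\qquad
\bot : \hoare p \bot q\ \ \rn{dvrg}
\\[1ex]
\frac{s : \hoare p f q \quad t : \hoare q g r}{s;t : \hoare{p}{f;g}{r}}\ \rn{seq}
\qquad
\frac{s : \hoare{q \land p} f r \quad t : \hoare{q \land \neg p} g r}
     {p[s,t] : \hoare{q}{p[f,g]}{r}}\ \rn{cond}
\\[1ex]
\frac{t : \hoare{r \land p} f r}
     {\wh p t : \hoare{r}{\wh p f}{r \land \neg p}}\ \rn{loop}
\qquad
\frac{t : \hoare{p}{f_i}{q}}{t : \hoare{p}{f_1 \ang f_2}{q}}\ \rn{ang$_i$}
\\[1ex]
\frac{s : \hoare p f q \quad t : \hoare p g q}
     {s \dem t : \hoare{p}{f \dem g}{q}}\ \rn{dem}
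\qquad
\frac{\Phi \vdash p' \to p \quad t : \hoare p f q \quad \Phi \vdash q \to q'}
     {t : \hoare{p'}{f}{q'}}\ \rn{weak}
\\[1ex]
\frac{s : \hoare{p_1} f q \quad t : \hoare{p_2} f q}
     {p_1[s,t] : \hoare{p_1 \lor p_2} f q}\ \rn{join}
\qquad
a : \hoare \false a q\ \ \rn{join$_0$}
\\[1ex]
\frac{a : \hoare p a {q_1} \quad a : \hoare p a {q_2}}
     {a : \hoare p a {q_1 \land q_2}}\ \rn{meet}
\qquad
a : \hoare p a \true\ \ \rn{meet$_0$}
\\[1ex]
\frac{t : \hoare{p_1} f q \quad t : \hoare{p_2} f q}
     {t : \hoare{p_1 \lor p_2} f q}\ \rn{join$'$}
\qquad
\frac{s : \hoare{p \land r} f q \quad t : \hoare{p \land \neg r} f q}
     {r[s,t] : \hoare p f q}\ \rn{join$''$}
\end{gather*}
\caption{The synthesis calculus under hypotheses $\Phi,\Psi$. The letter $a$ stands
for an atomic action, and $\Phi \vdash$ denotes propositional consequence.}
\label{fig:rules}
\end{figure}

\begin{theorem}[Mamouras]
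\label{thm:main}
The following hold for all $\Phi$, $\Psi$ and $\hoare p f q$.
\begin{enumerate}
\item
$\Phi,\Psi \models \hoare p f q$ iff the weak calculus derives $\hoare p f q$.
\item
$\Phi,\Psi \models_\Dem \hoare p f q$ iff the strong calculus derives
$\hoare p f q$, iff the synthesis calculus derives $t : \hoare p f q$ for some $t$.
The rules \rn{join$'$} and \rn{join$''$} are dispensable.
\item
Suppose that $t : \hoare p f q$ is derivable, and consider any nondeterministic
interpretation $R$ together with its lifting. Then $t$ implements $f$, that is,
$R(t)(u) \subseteq Y$ implies $u \in \sem f Y$. If $\Phi$ and $\Psi$ are satisfied,
then $R(t)(u) \subseteq \sem q$ for all $u \in \sem p$.
\item
Both Hoare theories are in $\EXPTIME$, and the strong one is $\EXPTIME$-complete.
\end{enumerate}
\end{theorem}

The proof starts by restating Definition~\ref{def:sem} in terms of Hoare triples.

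\begin{lemma}[Inversion]
\label{lemma:inv}
In every interpretation, with $P = \sem p$ and $Z$ ranging over $\wp S$:
\begin{align*}
\hoare X \id Y &\iff X \subseteq Y, \\
\hoare X \bot Y &\iff \text{true}, \\
\hoare{X}{f \dem g}{Y} &\iff \hoare X f Y \text{ and } \hoare X g Y, \\
\hoare{X}{p[f,g]}{Y} &\iff
  \hoare{X \cap P} f Y \text{ and } \hoare{X \setminus P} g Y, \\
\hoare{X}{f \ang g}{Y} &\iff \exists Z.\
  \hoare{X \cap Z} f Y \text{ and } \hoare{X \setminus Z} g Y, \\
\hoare{X}{f;g}{Y} &\iff \exists Z.\ \hoare X f Z \text{ and } \hoare Z g Y, \\
\hoare{X}{\wh p f}{Y} &\iff \exists Z.\
  X \subseteq Z \text{ and } \hoare{Z \cap P} f Z \text{ and }
  Z \setminus P \subseteq Y.
\end{align*}
\end{lemma}
\begin{proof}
The first four lines are the definitions. For $\Rightarrow$ in the last three, take
$Z$ to be $\sem f Y$, $\sem g Y$ and $\sem{\wh p f}Y$ respectively. The converse is
clear for $\ang$, and for composition it follows from monotonicity. For the loop,
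the last two conditions say exactly that $Z \subseteq F(Z)$, and so they give
$Z \subseteq \sem{\wh p f}Y$.
\end{proof}

\begin{proof}[Proof of soundness and of Theorem~\ref{thm:main}(3)]
Fix an interpretation that satisfies $\Phi$ and $\Psi$, and ignore the annotations
at first. The rules for the program constructs are instances of $\Leftarrow$ in
Lemma~\ref{lemma:inv}, with $Z = S$ for \rn{ang$_1$} and $Z = \emptyset$ for
\rn{ang$_2$}. The rule \rn{hyp} holds by assumption, \rn{weak} by monotonicity, and
\rn{meet$_0$} because $\sem f S = S$. The join rules hold because a union of subsets
of $\sem f Y$ is a subset of $\sem f Y$. In $\Dem$ each $\sem a$ preserves
intersections, which gives \rn{meet}. So the weak calculus is sound for $\models$,
and the other two are sound for $\models_\Dem$.

In $\Dem$ the same induction shows that a derivable $t : \hoare p f q$ makes
$\hoare p t q$ true. Here \rn{ang$_i$} requires nothing, and \rn{join} and
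\rn{join$''$} use the line of the lemma for conditionals. Moreover
$\sem t Y \subseteq \sem f Y$ for all $Y$, whether or not the hypotheses are
satisfied. This too is preserved by each rule, since the constructs are monotone in
their components, $\sem{f_i}Y \subseteq \sem{f_1 \ang f_2}Y$, and
$\sem{r[s,t]}Y \subseteq \sem s Y \cup \sem t Y$. By \eqref{eq:wlp}, these two facts
are Part~(3).
\end{proof}

\section{Completeness and Synthesis}
\label{sec:complete}

To read Lemma~\ref{lemma:inv} from left to right as a recipe for derivations, we
need an interpretation in which the witnesses $Z$ are tests. The free
interpretations of \cite{Mam16} have this property. Fix $\Phi$, $\Psi$ and
$\hoare p f q$, and consider only the finitely many atomic tests that occur in them.

\begin{definition}[The Free Interpretations]
Let $S$ be the set of truth assignments that satisfy $\Phi$, and let a test denote
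the assignments in $S$ that make it true. For an action $a$ and $\alpha \in S$, put
\[
  G(a,\alpha) = \{ S \} \cup
  \bigl\{ \sem{r'} \bigm| \hoare{r}{a}{r'} \in \Psi \text{ and }
          \alpha \in \sem r \bigr\}.
\]
In the \emph{weak free interpretation}, $\alpha \in \sem a Y$ iff $Y$ contains some
member of $G(a,\alpha)$ as a subset. The \emph{strong free interpretation} is the
lifting of $R(a)(\alpha) = \bigcap G(a,\alpha)$. By construction both satisfy $\Phi$
and $\Psi$.
\end{definition}

Every subset of $S$ is denoted by a test, and $\sem r \subseteq \sem{r'}$ iff
$\Phi \vdash r \to r'$. By \rn{weak} we may therefore write subsets of $S$ in place
of preconditions and postconditions, and we may shrink the former and enlarge the
latter. We do so without further mention.

\begin{theorem}[Completeness]
\label{thm:complete}
If $\hoare X f Y$ holds in one of the free interpretations, then
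$t : \hoare X f Y$ is derivable for some $t$ without \rn{join$'$} and \rn{join$''$}.
For the weak free interpretation, \rn{meet} is not used either.
\end{theorem}
\begin{proof}
We use induction on $f$, for all $X$ and $Y$. Let $f$ be an action $a$, and let
$\alpha \in X$. For each $Q \in G(a,\alpha)$ we have $a : \hoare \alpha a Q$ by
\rn{meet$_0$} or \rn{hyp}. In the weak case one of these sets $Q$ lies within $Y$.
In the strong case their intersection does, and we apply \rn{meet}. Either way we
get $a : \hoare \alpha a Y$. We combine these judgments for $\alpha \in X$ with
\rn{join}, or we use \rn{join$_0$} if $X$ is empty.

For any other $f$, take the right-hand side of its line in Lemma~\ref{lemma:inv}.
The triples that appear there concern immediate subterms of $f$, so they are
derivable with some annotations. They are the premises of the corresponding rule:
\rn{skip}, \rn{dvrg}, \rn{dem}, \rn{cond}, \rn{seq} or \rn{loop}. For an angelic
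choice, apply \rn{ang$_1$} and \rn{ang$_2$} to the two triples and then \rn{join}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
If $\Phi,\Psi \models \hoare p f q$, then the assertion holds in the weak free
interpretation. Erasing the annotations from the derivation of
Theorem~\ref{thm:complete} gives a derivation in the weak calculus. If
$\Phi,\Psi \models_\Dem \hoare p f q$, then the assertion holds in the strong free
interpretation. The theorem gives a derivation in the synthesis calculus, and its
erasure is a derivation in the strong calculus. Soundness supplies the converses.
\end{proof}

This chain of implications also shows that
\begin{equation}
\label{eq:free}
\text{$\hoare p f q$ is in the weak (strong) theory}
\iff
\text{it holds in the weak (strong) free interpretation.}
\end{equation}

\section{The Complexity of the Hoare Theories}
\label{sec:complexity}

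\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
\emph{Upper bound.}
Let $n$ be the size of the input, so that $N = |S| \leq 2^n$ in the free
interpretations. By \eqref{eq:free} it suffices to compute the set $\sem f \sem q$.
We store sets as bit vectors and follow Definition~\ref{def:sem} recursively. A loop
is evaluated by iterating $F$ from $S$ until nothing changes, which evaluates its
body at most $N+1$ times. Every other construct evaluates each of its immediate
subterms once. Hence each occurrence of a subterm is evaluated at most $(N+1)^n$
times. Apart from recursive calls, an evaluation takes time polynomial in $N$ and
$n$. The total time is $2^{O(n^2)}$.

\emph{Lower bound.}
Every language in $\EXPTIME$ is accepted by a one-tape alternating Turing machine
$M$ that runs in polynomial space \cite{CKS81}. As usual, we may assume that all
computation paths halt and that every non-halting configuration has two successors,
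possibly equal. For an input $x$, choose $m$ polynomial in $|x|$ so that the input
and the head stay strictly between cells $1$ and $m$. A configuration is then a word
$w \in \Delta^m$, whose letters are tape symbols or pairs of a state and a tape
symbol. There are maps $\delta_0,\delta_1 : \Delta^3 \to \Delta$, depending only on
$M$, such that the $j$-th successor of $w$ has $i$-th letter
$\delta_j(w_{i-1},w_i,w_{i+1})$, with indices modulo $m$.

Take an atomic test $T_{i,c}$ for each cell $i$ and letter $c$. Let $\Phi$ say that
for each $i$ exactly one $T_{i,c}$ is true, so that $S = \Delta^m$. Take two actions
$a_0,a_1$, and let $\Psi$ consist of the assertions
\[
  \hoare{T_{i-1,c} \land T_{i,d} \land T_{i+1,e}}{a_j}{T_{i,\delta_j(c,d,e)}}
  \qquad (1 \leq i \leq m,\ \ c,d,e \in \Delta,\ \ j = 0,1).
\]
These determine every letter of the output. So, in the strong free interpretation,
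$R(a_j)(w)$ has exactly one element, which is the $j$-th successor of $w$ when $w$ is
a non-halting configuration. Let $\mathit{run}$, $\mathit{ex}$ and $\mathit{acc}$ be
the disjunctions of those $T_{i,c}$ whose letter $c$ carries a non-halting, an
existential and an accepting state respectively. Let $\mathit{start}$ be the
conjunction that describes the initial configuration, and put
\[
  f \;=\; \mathsf{while}\ \mathit{run}\ \mathsf{do}\
  (\mathsf{if}\ \mathit{ex}\ \mathsf{then}\ a_0 \ang a_1\
   \mathsf{else}\ a_0 \dem a_1).
\]
The set $X = \sem f \sem{\mathit{acc}}$ satisfies $X = F(X)$. Thus a halting
configuration is in $X$ iff it is accepting, an existential one iff some successor
is in $X$, and a universal one iff both successors are. By induction on the finite
computation tree, $M$ accepts $x$ iff the initial configuration is in $X$. By
\eqref{eq:free}, this means
$\Phi,\Psi \models_\Dem \hoare{\mathit{start}}{f}{\mathit{acc}}$. The instance is
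computable from $x$ in polynomial time.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The algorithm of \cite{Mam16}
runs in time polynomial in $N$ and $n$, which is finer than the theorem requires. A
device of Emerson and Lei \cite{EL86} gives our algorithm the same bound.

\begin{observation}[Reusing Iterates]
Let each occurrence of a loop keep its set $Z$ between calls, starting from $S$, and
on each call repeat $Z := Z \cap F(Z)$ until nothing changes. We claim that if the
successive arguments of an occurrence of a subterm decrease, then its answers are
correct, and hence decrease too. Argue by induction on the subterm. In $f;g$ the
arguments of $f$ are the answers of $g$, and conditionals and choices pass their
argument on. In a loop the arguments of the body are the decreasing values of $Z$.
The set $Z$ always contains the current greatest fixpoint, which can only shrink
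from call to call, and $Z \subseteq F(Z)$ on exit. This proves the claim. Since $Z$
shrinks at most $N$ times in all, a body is evaluated at most $N$ more times than
its loop. So no occurrence is evaluated more than $1 + nN$ times.
\end{observation}

\section{Operational Semantics and Full Abstraction}
\label{sec:games}

We finish by showing that $\sem f Y$ is the set of states from which the angel wins
the intended safety game. Fix any interpretation and a set $Y \subseteq S$.

\begin{definition}[The Safety Game]
A position is a pair $(u,\sigma)$ of a state and a finite list of programs. We write
$f \cdot \sigma$ for the list with head $f$ and tail $\sigma$, and $\varepsilon$ for
the empty list. The move from $(u, h \cdot \sigma)$ depends on $h$:
\begin{center}
\begin{tabular}{ll}
$a$ & the angel picks $X$ with $u \in \sem a X$, the demon picks $v \in X$;
      go to $(v,\sigma)$ \\
$\id$ & go to $(u,\sigma)$ \\
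$\bot$ & stay at $(u,\bot \cdot \sigma)$ \\
$f;g$ & go to $(u, f \cdot g \cdot \sigma)$ \\
$p[f,g]$ & go to $(u, f \cdot \sigma)$ if $u \in \sem p$,
           and to $(u, g \cdot \sigma)$ otherwise \\
$\wh p f$ & go to $(u, f \cdot h \cdot \sigma)$ if $u \in \sem p$,
            and to $(u,\sigma)$ otherwise \\
$f \ang g$ & the angel picks $(u, f \cdot \sigma)$ or $(u, g \cdot \sigma)$ \\
$f \dem g$ & the demon picks $(u, f \cdot \sigma)$ or $(u, g \cdot \sigma)$
\end{tabular}
\end{center}
The angel loses a play iff it reaches a position $(v,\varepsilon)$ with
$v \notin Y$. Up to forced moves that do not change the state, this is the game of
\cite[\S3]{Mam16}.
\end{definition}

\begin{theorem}[Full Abstraction]
The angel has a winning strategy from $(u,f)$ iff $u \in \sem f Y$.
\end{theorem}
\begin{proof}
Put $\sem \varepsilon Y = Y$ and $\sem{f \cdot \sigma}Y = \sem f(\sem \sigma Y)$, and
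call $(u,\sigma)$ \emph{good} if $u \in \sem \sigma Y$. No position at which the
angel has lost is good. From a good position she can keep the play good. At an action
she picks $X = \sem \sigma Y$. By Definition~\ref{def:sem}, one of her two options at
$\ang$ is good, and all other moves preserve goodness. So she wins from $(u,f)$ if
$u \in \sem f Y$.

Conversely, let $W(\sigma)$ be the set of states $u$ such that she wins from
$(u,\sigma)$. Then $W(\varepsilon) = Y$, so it suffices to prove
\[
  \hoare{W(h \cdot \sigma)}{h}{W(\sigma)} \quad\text{for all $\sigma$},
\]
by induction on $h$. A move that follows a winning strategy leads to a position from
which she still wins. For $h = a$, the set $X$ that she picks therefore lies in
$W(\sigma)$, and $u \in \sem a X \subseteq \sem a W(\sigma)$. In the other cases this
remark and the induction hypothesis give the right-hand side of
Lemma~\ref{lemma:inv}. The witness $Z$ is $W(f \cdot \sigma)$ for $h = f \ang g$, it
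is $W(g \cdot \sigma)$ for $h = f;g$, and it is $W(h \cdot \sigma)$ for
$h = \wh p f$. In the last case, for instance,
$Z \cap P \subseteq W(f \cdot h \cdot \sigma) \subseteq \sem f Z$ and
$Z \setminus P \subseteq W(\sigma)$.
\end{proof}

The corresponding theorem of \cite{Mam16} assumes that the actions have a chain
property. The proof above makes no use of it.

\section{Related Work}
\label{sec:related}

The theorems, the calculi and the free interpretations are due to Mamouras
\cite{Mam16}. Our loop invariant is the same set that he reaches through
approximants. Taking weakest liberal preconditions as intermediate assertions and
invariants is the textbook form \cite[Chapter~7]{Win93} of Cook's method for relative
completeness \cite{Coo78}, and Theorem~\ref{thm:complete} applies that method in a
model where every predicate is expressible. Without angelic choice, the completeness
of propositional Hoare logic with and- and or-rules was proved by Kozen and Tiuryn
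\cite{KT01}.

Monotone predicate transformers for dual nondeterminism, together with their
correctness rules and their connection to winning strategies, are developed by Back
and von Wright \cite{BvW98}. Lemma~\ref{lemma:inv} is a partial-correctness form of
such rules. The idea of implementing an angelic choice by a conditional belongs to
the same tradition; see Celiku and von Wright \cite{CvW03}. Pauly \cite{Pau02} gives a
complete Hoare calculus for game-theoretic mechanisms with semantic predicates as
assertions, and Platzer \cite{Pla15} proves relative completeness for a logic of
hybrid games with a fixpoint semantics.

Evaluating nested fixpoints by iteration is standard in model checking for the
$\mu$-calculus \cite{EL86}. Describing machine steps by local constraints on
neighboring cells is also standard. Fischer and Ladner \cite{FL79} encode alternating
machines in this way for propositional dynamic logic, and Kozen \cite{Koz00} encodes
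polynomial-space machines in propositional Hoare logic. The reduction of
\cite{Mam16} also starts from alternating machines, but it has separate actions for
writing, moving and changing state, and it places the transition table in the
program.

\section{Discussion \& Conclusion}
\label{sec:conclusion}

For every program construct, the truth of a Hoare triple is equivalent to the truth
of suitable premises about its components. Completeness therefore reduces to
expressing the witnesses and deriving the true triples about atomic actions, and the
free interpretations make both tasks immediate. The weak and the strong theory differ
only at atomic actions, and the synthesized program records the witnesses as guards.
The argument relies on the hypotheses being about atomic actions. It does not address
hypotheses about compound programs, for which a free interpretation cannot be
defined one action at a time.

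\end{document}
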